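\documentclass[journal,11pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\example}[2]{
\begin{center}
\parbox{0.9\columnwidth}{
\rule{0.9\columnwidth}{0.5mm}\\
\noindent{\bf Example~#1:} #2\\
\rule{0.9\columnwidth}{0.5mm}}
\end{center}}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{{\rm e}}
\newcommand{\jj}{{\rm j}}
\newcommand{\dd}{{\rm\,d}}
\newcommand{\Tran}{^{\rm T}}
\newcommand{\Herm}{^\dagger}
\newcommand{\trace}{\mathsf{Tr}}
\newcommand{\xv}{{\bf x}}
\newcommand{\yv}{{\bf y}}
\newcommand{\ellv}{\boldsymbol{\ell}}
\newcommand{\Gm}{{\bf G}}
\newcommand{\Tm}{{\bf T}}
\newcommand{\Id}{{\bf I}}
\newcommand{\Fc}{{\cal F}}
\newcommand{\Hc}{{\cal H}}
\newcommand{\Lc}{{\cal L}}

\title{A Short Proof of the Mar\v{c}enko-Pastur Limit for\\
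Irregularly Sampled Multidimensional Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a $d$-dimensional field sampled at independent, uniformly
distributed points. The error of its linear reconstruction is governed by
the eigenvalues of a random matrix. Nordio, Chiasserini and Viterbo found
the asymptotic moments of these eigenvalues and showed that their
distribution approaches the Mar\v{c}enko-Pastur law as $d$ grows. We give
an elementary proof of this theorem. Each coefficient in the moment formula
is the probability that a certain walk stays in the unit interval. For a
non-crossing partition the walk cannot leave, while for a crossing
partition an explicit walk with four non-zero steps shows that it can. No
rank computation, sinc integral or reduction of partitions is needed. The
same walk gives the optimal rate $(2/3)^d$ for the moments and extends
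their convergence to general sets of harmonics.
\end{abstract}

\section{Introduction}

Suppose that sensors scattered at random over a region take noisy
measurements of a physical field, and that a central node estimates the
field with a linear filter. The mean square error (MSE) of the estimate is
an average over the eigenvalues of a matrix $\Tm_d$, built from the sensor
positions and the harmonics of the field. Here $d$ is the number of
coordinates on which the field depends.

Nordio, Chiasserini and Viterbo~\cite{NCV} studied $\Tm_d$ when the numbers
of sensors and harmonics grow in proportion. They wrote the moments of its
asymptotic eigenvalue distribution as sums over set partitions. Their main
theorem states that, as $d\to\infty$, these moments decrease to the
Narayana polynomials, so that the limit is the Mar\v{c}enko-Pastur
distribution~\cite{MP}. An explicit approximation of the MSE follows.

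The difficulty lies in showing that the coefficient $v(\omega)$ of a
partition $\omega$ equals 1 if $\omega$ is non-crossing and is smaller
than 1 otherwise. We settle both cases without evaluating any integral.
We fix the model (Section~\ref{sec:prelim}), outline the method
(Section~\ref{sec:method}), derive the moments (Section~\ref{sec:moments}),
take the limit in $d$ (Section~\ref{sec:mp}), and return to the MSE
(Section~\ref{sec:mse}). The complete proof of the theorem consists of
Section~\ref{sec:moments}, Section~\ref{sec:limit} and
Appendix~\ref{app:walk}.

\section{Related work and main contributions}

The proof in~\cite{NCV} has four stages after the expansion of the trace.
It finds the rank of a system of linear constraints. It turns $v(\omega)$
into a multiple integral of sinc functions by transforming Dirac deltas.
From this integral it derives rules that shorten a partition. Finally, it
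compares a shortened crossing partition with a two-block partition, on the
grounds that fewer constraints admit more solutions. When there are three
or more blocks, the two solution counts are normalized by different powers
of the bandwidth, so this last step needs a further argument. Our proof
uses none of the four stages.

Ryan and Debbah~\cite[Prop.~1]{RD} state the same property of $v(\omega)$
for random Vandermonde matrices, and describe their proof as a translation
of that of Nordio {\em et al.} The extension to quasi-equally spaced
samples~\cite{NCV2} also relies on the original theorem.

Our description of the moments follows known ideas. Solving the
constraints for some variables, and asking whether these fall in the
allowed range, is the method used for random Toeplitz matrices by Bryc,
Dembo and Jiang~\cite{BDJ} and by Hammond and Miller~\cite{HM}. The
constant $2/3$ already appears there, and non-crossing pairings are known
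to have weight one in that setting~\cite{BoseSen}. For Vandermonde
matrices, Tucci and Whiting~\cite{TW1} interpret $v(\omega)$ as a
probability and obtain the limit distribution for $d=1$ from Carleman's
criterion. Closest to Section~\ref{sec:moments} is the work of Boedihardjo
and Dykema~\cite[Sec.~2]{BD}, who solve each constraint at the largest
element of its block. We use their parametrization, with positions in place
of increments as the free variables.

The Mar\v{c}enko-Pastur law is also known for other sets of harmonics.
Tucci and Whiting~\cite{TW2} prove it for the powers of two. Xia and
Xiong~\cite{XX} prove it for matrices drawn from linear codes, under a
condition on short dual codewords which is analogous to the condition of
Lemma~\ref{lem:general} below.

\subsection{Main results}

Our contributions are the following.
\begin{itemize}
\item[1.] We prove the theorem of~\cite{NCV}, including the moment formula
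and the monotonicity in $d$ (Theorem~\ref{th:main}). The step that is new,
to our knowledge, is the treatment of all crossing partitions by one
explicit walk (Lemma~\ref{lem:walk}).
\item[2.] From the same walk we obtain the optimal rate of convergence of
the moments (Lemma~\ref{lem:rate}), and a necessary and sufficient
condition for their convergence when the set of harmonics is arbitrary
(Lemma~\ref{lem:general}). The proof of the theorem does not use these two
additions.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

{\em Notation:} Vectors and matrices are set in bold type, and $\Id$ is
the identity. We write $(\cdot)\Tran$ for the transpose, $(\cdot)\Herm$ for
the conjugate transpose, $\trace$ for the trace and $\jj$ for the imaginary
unit. Also, $(r)_k=r(r-1)\cdots(r-k+1)$.

\subsection{The sampling model}

The harmonics of the field form the set $\Lc=\{-M,\ldots,M\}^d$, of size
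$N=(2M+1)^d$. The sampling points $\xv_1,\ldots,\xv_r$ are independent and
uniform in $\Hc=[0,1)^d$. Let $\Gm_d$ be the $N\times r$ matrix with
entries $N^{-1/2}\ee^{-\jj2\pi\xv_q\Tran\ellv}$, and let
$\Tm_d=\frac Nr\Gm_d\Gm_d\Herm$, so that
\begin{equation}
(\Tm_d)_{\ellv,\ellv'}
=\frac1r\sum_{q=1}^r\ee^{-\jj2\pi\xv_q\Tran(\ellv-\ellv')},
\qquad \ellv,\ellv'\in\Lc .
\label{eq:T}
\end{equation}
Translating $\Lc$ leaves $\Tm_d$ unchanged, and from now on we take
$\Lc=\{0,\ldots,2M\}^d$.

As in~\cite{NCV}, the eigenvalue distribution is averaged over the sampling
points. Thus it is the law of a uniformly chosen eigenvalue of the random
matrix $\Tm_d$, and its $p$-th moment is $N^{-1}\EE[\trace\,\Tm_d^p]$. The
{\em asymptotic regime} is the limit $M,r\to\infty$ with $d$ fixed and
$N/r\to\beta\in(0,1]$.

\subsection{Classical results}

Let $\Omega_{p,k}$ be the set of partitions of $\{1,\ldots,p\}$ into $k$
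non-empty blocks. Two distinct blocks {\em cross} if there are
$i_1<i_2<i_3<i_4$ with $i_1,i_3$ in one of them and $i_2,i_4$ in the other.
A partition is {\em crossing} if two of its blocks cross, and
{\em non-crossing} otherwise. We use three textbook facts, on which the
original proof also relies.

\begin{itemize}
\item[(F1)] The number of non-crossing partitions in $\Omega_{p,k}$ is the
Narayana number $T(p,k)=\frac1k\binom{p-1}{k-1}\binom{p}{k-1}$
\cite{Kreweras}.
\item[(F2)] For $0<\beta\le1$, the Mar\v{c}enko-Pastur density
\begin{equation}
f_{\infty,\beta}(x)=\frac{\sqrt{(c_1-x)(x-c_2)}}{2\pi\beta x},
\qquad c_2\le x\le c_1,\quad c_1,c_2=(1\pm\sqrt\beta)^2,
\label{eq:mp}
\end{equation}
has $p$-th moment $\sum_{k=1}^pT(p,k)\beta^{p-k}$ \cite[Lemma~3.1]{BS}.
\item[(F3)] Suppose that, for every $p\ge1$, the $p$-th moments of a
sequence of distributions on $\RR$ converge to $m_p$, where $|m_p|\le p^p$.
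Then exactly one distribution has the moments $m_p$, and the sequence
converges weakly to it. This is the method of moments under Carleman's
condition \cite[App.~B]{BS}.
\end{itemize}

\section{Method of proof}
\label{sec:method}

The argument has three steps.
\begin{itemize}
\item[{\em (i)}] We expand the trace of $\Tm_d^p$. Each partition $\omega$
contributes the probability that a walk stays in $\Lc$. The $d$ coordinates
of the walk are independent, so this probability has a limit of the form
$v(\omega)^d$.
\item[{\em (ii)}] We show that the walk can leave exactly when $\omega$ is
crossing.
\item[{\em (iii)}] We let $d\to\infty$, which removes the crossing
partitions, and apply (F1)--(F3).
\end{itemize}

\section{Moments of the asymptotic eigenvalue distribution}
\label{sec:moments}

\subsection{Partitions and balanced walks}

A {\em walk} is a sequence of positions $z_0,\ldots,z_p$ in $\RR$ or in
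$\RR^d$. Its {\em step} at time $i$ is $z_i-z_{i-1}$. We call the walk
{\em balanced} for $\omega\in\Omega_{p,k}$ if
\begin{equation}
\sum_{i\in A}(z_i-z_{i-1})=0\qquad\mbox{for every block $A$ of $\omega$.}
\label{eq:balance}
\end{equation}
Adding these equations shows that a balanced walk has $z_p=z_0$.

Call a time {\em forced} if it is the largest element of a block. The other
times in $\{0,\ldots,p\}$ are {\em free}, and form a set $\Fc$ of size
$p-k+1$. For a block $A$ with $c=\max A$, equation~(\ref{eq:balance}) reads
\[
z_c=z_{c-1}-\sum_{i\in A,\ i<c}(z_i-z_{i-1}),
\]
which gives $z_c$ in terms of earlier positions. Hence every choice
$\yv=(y_f)_{f\in\Fc}$ of the free positions extends to exactly one balanced
walk. We write it as $z_i=L_i(\yv)$. Each $L_i$ is a linear form with
integer coefficients, and {\em it involves only the $y_f$ with $f\le i$}.

Taking the $y_f$ independent and uniform in $[0,1]$, we define
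\begin{equation}
v(\omega)=\PP\bigl(0\le L_i(\yv)\le1\ \mbox{ for } i=0,\ldots,p\bigr).
\label{eq:v}
\end{equation}
This is the volume of a polytope contained in $[0,1]^{\Fc}$. Likewise,
taking the $y_f$ independent and uniform in $\Lc$, we let $v_\Lc(\omega)$
be the probability that all the $L_i(\yv)$ belong to $\Lc$. The number of
balanced walks in $\Lc$ is then $N^{p-k+1}v_\Lc(\omega)$.

\example{1}{For $\omega=\{\{1,4\},\{2,3\}\}$, the balanced walks are
$(y_0,y_1,y_2,y_1,y_0)$, so $v(\omega)=1$. For
$\omega=\{\{1,3\},\{2,4\}\}$, they are
$(y_0,\,y_1,\,y_2,\,y_0-y_1+y_2,\,y_0)$. The position at time 3 falls below
0 with probability $1/6$ and exceeds 1 with probability $1/6$, so
$v(\omega)=2/3$.}

\subsection{Computation of the moments}

By~(\ref{eq:T}),
\[
\trace\,\Tm_d^p=\frac1{r^p}\sum_{q_1,\ldots,q_p=1}^r\
\sum_{\substack{\ellv_0,\ldots,\ellv_p\in\Lc\\ \ellv_p=\ellv_0}}
\exp\Bigl(\jj2\pi\sum_{i=1}^p\xv_{q_i}\Tran(\ellv_i-\ellv_{i-1})\Bigr).
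\]
A sequence $(q_1,\ldots,q_p)$ defines a partition $\omega$, in which $i$
and $i'$ share a block when $q_i=q_{i'}$. Each $\omega\in\Omega_{p,k}$
arises from $(r)_k$ sequences. Since the sampling points are independent
and uniform, the exponential has mean 1 if the walk
$\ellv_0,\ldots,\ellv_p$ is balanced for $\omega$, and mean 0 otherwise.
Counting the balanced walks, we get
\begin{equation}
\frac1N\EE[\trace\,\Tm_d^p]
=\sum_{k=1}^p\frac{(r)_k}{r^k}\Bigl(\frac Nr\Bigr)^{p-k}
\sum_{\omega\in\Omega_{p,k}}v_\Lc(\omega).
\label{eq:exact}
\end{equation}

For $\Lc=\{0,\ldots,2M\}^d$, the $d$ coordinates of the walk are
independent and integer-valued, and each must stay in $[0,2M]$. Dividing by
$2M$ gives $v_\Lc(\omega)=v_M(\omega)^d$, where $v_M(\omega)$ is the
fraction of the grid $\{0,\frac1{2M},\ldots,1\}^{\Fc}$ that lies in the
polytope of~(\ref{eq:v}). The indicator of a polytope is Riemann
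integrable, so $v_M(\omega)\to v(\omega)$. (In particular, $v(\omega)$ is
the coefficient defined in~\cite{NCV} as the limit of this normalized
count.) In the asymptotic regime, (\ref{eq:exact}) therefore converges to
\begin{equation}
m_p(d,\beta)=\sum_{k=1}^p\beta^{p-k}\sum_{\omega\in\Omega_{p,k}}v(\omega)^d .
\label{eq:moments}
\end{equation}

\section{Convergence to the Mar\v{c}enko-Pastur law}
\label{sec:mp}

\subsection{The limit in the dimension}
\label{sec:limit}

To let $d\to\infty$ in~(\ref{eq:moments}), we only need to know which of
the probabilities $v(\omega)$ are equal to one.

\begin{lemma}
\label{lem:walk}
If $\omega$ is non-crossing, then every position of a balanced walk equals
one of its free positions, and $v(\omega)=1$. If $\omega$ is crossing, then
some form $L_c$ takes the value $-1$ at a vertex of $[0,1]^{\Fc}$, and
$v(\omega)<1$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:walk}.
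\end{IEEEproof}

\example{2}{In $\omega=\{\{1,4\},\{2,6\},\{3,5\}\}$ the first two blocks
cross. Start at 0, step up at time 1, step down at time 2, and rest at
time 3. At time 4 the walk must cancel its first step, although it is
already back at 0. Thus the free positions $(0,1,0,0)$ force $z_4=-1$.}

\begin{theorem}[Nordio, Chiasserini and Viterbo]
\label{th:main}
Let $0<\beta\le1$.
\begin{itemize}
\item[{\em (i)}] For every $d\ge1$, the eigenvalue distribution of $\Tm_d$
converges in the asymptotic regime, weakly and in all moments, to the law
of a random variable $\lambda_{d,\beta}$. The moments
$\EE[\lambda_{d,\beta}^p]$ are given by~(\ref{eq:moments}).
\item[{\em (ii)}] For every $p\ge1$, the moment $\EE[\lambda_{d,\beta}^p]$
is non-increasing in $d$, and
\[
\lim_{d\to\infty}\EE[\lambda_{d,\beta}^p]=\sum_{k=1}^pT(p,k)\beta^{p-k}.
\]
\item[{\em (iii)}] As $d\to\infty$, the law of $\lambda_{d,\beta}$
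converges weakly to the Mar\v{c}enko-Pastur distribution~(\ref{eq:mp}).
\end{itemize}
\end{theorem}
\begin{IEEEproof}
There are at most $p^p$ partitions of $\{1,\ldots,p\}$, so
$0\le m_p(d,\beta)\le p^p$. Hence {\em (i)} follows from
Section~\ref{sec:moments} and (F3). Each term $v(\omega)^d$ is
non-increasing in $d$. By Lemma~\ref{lem:walk}, it equals 1 if $\omega$ is
non-crossing and tends to 0 otherwise, so (F1) gives {\em (ii)}. Finally,
{\em (iii)} follows from {\em (ii)}, (F2) and (F3).
\end{IEEEproof}

\subsection{Rate of convergence and other sets of harmonics}

The form $L_c$ of Lemma~\ref{lem:walk} also gives quantitative information.

\begin{lemma}
\label{lem:rate}
Every crossing partition has $v(\omega)\le2/3$. Consequently,
\begin{equation}
0\le\EE[\lambda_{d,\beta}^p]-\sum_{k=1}^pT(p,k)\beta^{p-k}
\le\Bigl(\frac23\Bigr)^{d}\,
\sum_{k=1}^p\bigl(|\Omega_{p,k}|-T(p,k)\bigr)\beta^{p-k},
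\label{eq:rate}
\end{equation}
and the upper bound is attained for $p=4$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:rate}.
\end{IEEEproof}

Definition~(\ref{eq:T}) and the derivation of~(\ref{eq:exact}) apply to any
finite set $\Lc\subset\ZZ^d$, with $N=|\Lc|$. For $y_0,y_1,y_2$ independent
and uniform in $\Lc$, put
\[
\epsilon(\Lc)=\PP(y_0-y_1+y_2\in\Lc).
\]

\begin{lemma}
\label{lem:general}
Consider a sequence of finite sets $\Lc\subset\ZZ^d$, where $d$ may vary,
with $N\to\infty$ and $N/r\to\beta\in(0,1]$. All the moments
$N^{-1}\EE[\trace\,\Tm_d^p]$ converge to those of~(\ref{eq:mp}) if and only
if $\epsilon(\Lc)\to0$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:general}.
\end{IEEEproof}

\example{3}{For the cube with $n=2M+1\ge3$ harmonics per dimension,
\[
\epsilon(\Lc)=\Bigl(\frac1{n^3}\sum_{|t|<n}(n-|t|)^2\Bigr)^d
=\Bigl(\frac23+\frac1{3n^2}\Bigr)^d\le\Bigl(\frac{19}{27}\Bigr)^d .
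\]
So the limit in $M$ need not be taken first. The Mar\v{c}enko-Pastur law
appears whenever $d\to\infty$ and $N/r\to\beta$, even if $M=1$ throughout.}

\section{Consequence for the reconstruction quality}
\label{sec:mse}

Let the measurements be $\Gm_d\Herm{\bf a}+{\bf n}$. The spectrum ${\bf a}$
and the noise ${\bf n}$ are zero-mean, uncorrelated with each other and
independent of the sampling points, with covariances $\sigma_a^2\Id$ and
$\alpha\sigma_a^2\Id$, where $\alpha>0$. The linear minimum MSE estimate of
${\bf a}$ has error covariance
$\sigma_a^2\alpha(\Gm_d\Gm_d\Herm+\alpha\Id)^{-1}$. Hence, in the
asymptotic regime, the average MSE per harmonic divided by $\sigma_a^2$
tends to $\EE[\alpha\beta/(\lambda_{d,\beta}+\alpha\beta)]$. The function
being averaged is bounded and continuous on $[0,\infty)$, so
Theorem~\ref{th:main} gives
\[
\lim_{d\to\infty}
\EE\Bigl[\frac{\alpha\beta}{\lambda_{d,\beta}+\alpha\beta}\Bigr]
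=\int_{c_2}^{c_1}\frac{\alpha\beta f_{\infty,\beta}(x)}{x+\alpha\beta}\dd x
=\frac{2\beta-\theta+\sqrt{\theta^2-4\beta}}{2\beta},
\]
where $\theta=1+\beta(1+\alpha)$. The last equality comes from the
Stieltjes transform of~(\ref{eq:mp}) \cite[Ch.~3]{BS}. This is the
approximation proposed in~\cite{NCV}, where its accuracy for small $d$ is
examined numerically.

\section{Conclusions}

We gave an elementary proof of the Mar\v{c}enko-Pastur limit for randomly
sampled multidimensional fields. A partition contributes to the moments
through the probability that a balanced walk stays inside the band. The
walk of a non-crossing partition always does. The walk of a crossing
partition has, asymptotically, a chance of at least $1/3$ of leaving in
each coordinate, so its contribution vanishes as the dimension grows.

\appendices

\section{Proof of Lemma~\ref{lem:walk}}
\label{app:walk}

\paragraph{Non-crossing partitions}
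Let $A$ be a block, with $a=\min A$ and $c=\max A$. Another block with one
element inside $\{a,\ldots,c\}$ and one outside would cross $A$. Hence
$\{a,\ldots,c\}$ is a union of blocks. By~(\ref{eq:balance}), the steps at
these times add up to zero, that is, $z_c=z_{a-1}$. So each forced position
repeats an earlier position. By induction on time, every position equals a
free one, and $v(\omega)=1$.

\paragraph{Crossing partitions}
Let $A$ and $B$ be crossing blocks, named so that $c=\max A$ is smaller
than $h=\max B$. Put $a=\min A$. Since the blocks cross, some $b\in B$
satisfies $a<b<c$. Consider the walk that starts at $z_0=0$ and whose only
non-zero steps are
\[
+1,\ -1,\ -1,\ +1\qquad\mbox{at the times}\qquad a<b<c<h .
\]
It is balanced, because $a,c\in A$ and $b,h\in B$. Its positions before
time $c$ are all 0 or 1, while $z_c=-1$. As $L_c$ involves only the free
positions before time $c$, it takes the value $-1$ at a vertex of
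$[0,1]^{\Fc}$. By continuity, $L_c<0$ on a subset of this cube of positive
volume. Therefore $v(\omega)<1$.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:rate}}
\label{app:rate}

Write the form given by Lemma~\ref{lem:walk} as
$L_c(\yv)=\sum_{f\in\Fc}\gamma_fy_f$. Constant walks are balanced, and
$L_c$ is negative at a vertex of the unit cube. Hence
\begin{equation}
\gamma_f\in\ZZ,\qquad\sum_{f\in\Fc}\gamma_f=1,\qquad
\min_{f\in\Fc}\gamma_f<0 .
\label{eq:gamma}
\end{equation}
We bound the probability of the event $0\le L_c(\yv)\le1$.

Suppose first that some $|\gamma_f|\ge2$. Given the other variables, the
event confines $y_f$ to an interval of length at most $1/2$, so
$v(\omega)\le1/2$.

Otherwise, by~(\ref{eq:gamma}), there are distinct $f,f',f''$ with
coefficients $1,-1,1$. Given the other variables, the event confines
$y_f-y_{f'}+y_{f''}$ to an interval of length 1. This variable is
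distributed as a sum of three independent uniform variables minus 1, so its
density is unimodal and symmetric about $1/2$. The most likely interval of
length 1 is thus $[0,1]$, which has probability $2/3$ by Example~1.

Now~(\ref{eq:rate}) follows from~(\ref{eq:moments}), Lemma~\ref{lem:walk}
and (F1). For $p=4$, the only crossing partition is $\{\{1,3\},\{2,4\}\}$,
whose coefficient is exactly $2/3$.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:general}}
\label{app:general}

If $\omega$ is non-crossing, Lemma~\ref{lem:walk} gives $v_\Lc(\omega)=1$.
If $\omega$ is crossing, then by~(\ref{eq:gamma}) the form $L_c$ has at
least two non-zero coefficients, say $\gamma$ and $\gamma'$. Let
$\phi(\xv)=N^{-1}\sum_{\ellv\in\Lc}\ee^{\jj2\pi\xv\Tran\ellv}$. Then
$|\phi|\le1$, and orthogonality on $\Hc$ gives $\|\phi\|_2^2=1/N$ and
$\|\phi\|_4^4=\epsilon(\Lc)/N$. Multiplying the argument of $\phi$ by a
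non-zero integer does not change these norms. By orthogonality and
H\"older's inequality,
\begin{align*}
v_\Lc(\omega)\le\PP\bigl(L_c(\yv)\in\Lc\bigr)
&=N\int_{\Hc}\overline{\phi(\xv)}\prod_{f\in\Fc}\phi(\gamma_f\xv)\dd\xv\\
&\le N\int_{\Hc}\bigl|\phi(\xv)\,\phi(\gamma\xv)\,\phi(\gamma'\xv)\bigr|\dd\xv
\le N\|\phi\|_2\|\phi\|_4^2=\sqrt{\epsilon(\Lc)} .
\end{align*}
If $\epsilon(\Lc)\to0$, the convergence of the moments follows
from~(\ref{eq:exact}), (F1) and (F2). Conversely, (\ref{eq:exact}) and
Example~1 show that the fourth moment exceeds that of~(\ref{eq:mp}) by
$\beta^2\epsilon(\Lc)+o(1)$. Its convergence therefore forces
$\epsilon(\Lc)\to0$.\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{NCV}
A.~Nordio, C.-F.~Chiasserini, and E.~Viterbo, ``Reconstruction of
multidimensional signals from irregular noisy samples,''
{\em IEEE Trans. Signal Process.}, vol.~56, no.~9, 2008. Comments on the
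proof refer to arXiv:0804.3255.

\bibitem{MP}
V.~A.~Mar\v{c}enko and L.~A.~Pastur, ``Distribution of eigenvalues for some
sets of random matrices,'' {\em Math. USSR-Sbornik}, vol.~1, 1967.

\bibitem{RD}
{\O}.~Ryan and M.~Debbah, ``Asymptotic behaviour of random Vandermonde
matrices with entries on the unit circle,'' {\em IEEE Trans. Inf. Theory},
vol.~55, 2009, arXiv:0802.3570.

\bibitem{NCV2}
A.~Nordio, C.-F.~Chiasserini, and E.~Viterbo, ``On the $d$-dimensional
quasi-equally spaced sampling,'' arXiv:0806.3681, 2008.

\bibitem{BDJ}
W.~Bryc, A.~Dembo, and T.~Jiang, ``Spectral measure of large random Hankel,
Markov and Toeplitz matrices,'' {\em Ann. Probab.}, vol.~34, 2006,
arXiv:math/0307330.

\bibitem{HM}
C.~Hammond and S.~J.~Miller, ``Distribution of eigenvalues for the ensemble
of real symmetric Toeplitz matrices,'' {\em J. Theoret. Probab.}, vol.~18,
2005.

\bibitem{BoseSen}
A.~Bose and A.~Sen, ``Another look at the moment method for large
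dimensional random matrices,'' {\em Electron. J. Probab.}, vol.~13, 2008.

\bibitem{TW1}
G.~H.~Tucci and P.~A.~Whiting, ``Eigenvalue results for large scale random
Vandermonde matrices with unit complex entries,''
{\em IEEE Trans. Inf. Theory}, vol.~57, 2011, arXiv:1010.0624.

\bibitem{BD}
M.~Boedihardjo and K.~Dykema, ``Asymptotic $*$-moments of some random
Vandermonde matrices,'' {\em Adv. Math.}, vol.~318, 2017, arXiv:1602.02815.

\bibitem{TW2}
G.~H.~Tucci and P.~A.~Whiting, ``Asymptotic behavior of the maximum and
minimum singular value of random Vandermonde matrices,''
{\em J. Theoret. Probab.}, vol.~27, 2014, arXiv:1202.3184.

\bibitem{XX}
J.~Xia and M.~Xiong, ``On a question of Babadi and Tarokh,''
{\em IEEE Trans. Inf. Theory}, vol.~60, 2014, arXiv:1307.3741.

\bibitem{Kreweras}
G.~Kreweras, ``Sur les partitions non crois\'ees d'un cycle,''
{\em Discrete Math.}, vol.~1, pp.~333--350, 1972.

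\bibitem{BS}
Z.~Bai and J.~W.~Silverstein, {\em Spectral Analysis of Large Dimensional
Random Matrices}, 2nd ed. Springer, 2010.

\end{thebibliography}

\end{document}
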